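\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Kas}{\mathfrak{KK}}
\DeclareMathOperator{\Res}{Res}

\title[A direct proof of weak Morita invariance]{A direct proof of the weak Morita invariance of\\ tensor category equivariant KK-theory}
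\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Arano, Kitamura and Kubota that weakly Morita equivalent rigid C*-tensor categories have equivalent equivariant Kasparov categories. We extend Kasparov cycles by explicit formulas to the $2$-category linking the two tensor categories, and then restrict them to the opposite corner. The argument needs neither Cuntz's picture, nor the universal property of KK-theory, nor duality for Q-systems. It also shows that the equivalence is a descent homomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to prove the weak Morita invariance of tensor category equivariant KK-theory directly from the definitions. Arano, Kitamura and Kubota \cite{AKK} attach to a rigid C*-tensor category $\sC$ a Kasparov category $\Kas^\sC$ of separable $\sC$-C*-algebras. They show in \cite[Theorem 5.1]{AKK} that $\Kas^\sC\simeq\Kas^\sD$ whenever $\sC$ and $\sD$ are weakly Morita equivalent. This statement, Theorem \ref{thm:main} below, puts on a common footing the Baaj--Skandalis duality for finite groups \cite{BS} and Voigt's invariance under monoidal equivalence of compact quantum groups \cite{Voi}.

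Their proof, the only one we are aware of, has two parts. The analytic part characterizes $\Kas^\sC$ by a universal property \cite[Section 4]{AKK}. It requires a version of Meyer's stabilization \cite{Mey}, equivariant quasihomomorphisms, and free products over $\sC$. The algebraic part identifies $\sC$-module categories with $\sD$-module categories by a biduality theorem for Q-systems, and checks that this respects homotopies and split exact sequences \cite[Section 5]{AKK}.

We work instead with the $2$-category $\sM$ that defines the weak Morita equivalence, whose diagonal corners are $\sC$ and $\sD$. We prove that restricting $\sM$-equivariant cycles to a corner is bijective on homotopy classes. The two corners play the same role, so no double dual has to be computed. The mechanism is that, for a nonzero off-diagonal object $w$, there is an isometry $r\colon\one_\sD\to w\otimes\bar w$. An operator $T$ over the corner $\sD$ is therefore recovered from the operator $T\otimes1_w$ over the corner $\sC$ as
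\[
T=(1\otimes r^*)\bigl((T\otimes1_w)\otimes1_{\bar w}\bigr)(1\otimes r).
\]
This formula dictates how to extend a Fredholm operator. It also allows any identity, exact or modulo compact operators, to be tested over $\sC$. As a by-product, the equivalence takes the form $[E,F]\mapsto[E\otimes_{B_0}B_1,F\otimes1]$ of Kasparov's descent \cite{Kas} (Corollary \ref{cor:descent}). Such a formula was given in \cite[Section 5.3]{AKK} for finite abelian normal subgroups of discrete groups.

Several ingredients come from earlier work. Comparing two Kasparov categories through the KK-theory of a linking object is the strategy of Crespo \cite{Cre}, who used colinking measured quantum groupoids to reprove the theorem of Baaj--Crespo \cite{BC} on monoidally equivalent quantum groups. Our extension of actions is a concrete form of the passage to module functors used in \cite{AKK}, which is familiar from the algebraic theory \cite{Ost}. For unital C*-algebras, actions are also transported by the realization of Q-systems in \cite{CHJP}. The treatment of an equivariant bimodule as a module functor, or as a family of linear maps, is found in \cite{AKK} and \cite{GKN}. Our analytic tool is the notion of connection, due to Connes and Skandalis \cite{CS}.

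From \cite{AKK} we assume only what is needed to state the theorem, namely that $\Kas^\sC$ is a category with the composition and identities recalled in Subsection \ref{subsec:cycles}.

Section \ref{sec:actions} sets up actions, bimodules and cycles for $\sM$. Section \ref{sec:Morita} contains the main theorem and its proof. The standard facts on connections are collected, with proofs, in Appendix \ref{app:connections}.

\subsection{Notations and Conventions}
\begin{itemize}
\item As in \cite{AKK}, rigid C*-tensor categories have simple units and countably many objects. Associators and unit constraints are suppressed.
\item C*-algebras carrying actions are separable and trivially graded, but need not be unital. Hilbert modules are countably generated. Adjointable and compact operators are denoted by $\cL$ and $\cK$, and $S\equiv T$ means that $S-T$ is compact.
\item The left action on a Hilbert $A$-$B$ bimodule $E$ is denoted by $\phi$. We call $E$ \emph{essential} if $\phi(A)E$ is dense in $E$.
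\item For an element $\xi$ of a Hilbert $A$-module $X$, we define $t_\xi\in\cK(A,X)$ by $t_\xi a=\xi a$, and $T_\xi\in\cL(E,X\otimes_AE)$ by $T_\xi z=\xi\otimes z$.
\item The map $T\mapsto T\otimes1_E$ preserves strong convergence of bounded nets. It preserves compactness if $\phi(A)\subset\cK(E)$ \cite[Proposition 4.7]{Lan}.
\end{itemize}

\section{Actions of the linking $2$-category: from C*-algebras to cycles}\label{sec:actions}

Following \cite[Definition 3.1]{NY} and \cite{AKK}, we say that $\sC$ and $\sD$ are \emph{weakly Morita equivalent} if there is a rigid C*-$2$-category $\sM=(\sM_{ij})_{i,j\in\{0,1\}}$ with $\sM_{00}\simeq\sC$, $\sM_{11}\simeq\sD$ and $\sM_{01}\neq0$. We fix such an $\sM$. By transport of structure we may assume $\sM_{00}=\sC$ and $\sM_{11}=\sD$.

The product of $\pi\in\sM_{ij}$ and $\sigma\in\sM_{jl}$ is written $\pi\sigma\in\sM_{il}$. Rigidity provides a conjugate $\bar\pi\in\sM_{ji}$ and morphisms $R_\pi\colon\one_j\to\bar\pi\pi$ and $\bar R_\pi\colon\one_i\to\pi\bar\pi$ with
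\begin{equation}\label{eq:conj}
(1_\pi\otimes R_\pi^*)(\bar R_\pi\otimes1_\pi)=1_\pi.
\end{equation}
If $\pi\ne0$, then $\bar R_\pi$ is a nonzero multiple of an isometry, because $\one_i$ is simple. Hence we can choose objects and isometries
\[
w_i\in\sM_{i0},\qquad r_i\colon\one_i\to w_i\bar w_i\qquad(i=0,1),
\]
with $w_0=\bar w_0=\one_0$ and $r_0=1$. We omit the index of $w$ and $r$ when the context determines it.

\subsection{$\sM$-C*-algebras}

\begin{df}
An \emph{$\sM$-C*-algebra} $A$ consists of C*-algebras $A_0,A_1$, of $*$-functors $\alpha$ from $\sM_{ij}$ to essential Hilbert $A_i$-$A_j$ bimodules with $\alpha_{\one_i}=A_i$, and of natural, associative bimodule unitaries $\fu_{\pi,\sigma}\colon\alpha_\pi\otimes\alpha_\sigma\to\alpha_{\pi\sigma}$. These are normalized to be the module multiplications when $\pi$ or $\sigma$ is a unit.
\end{df}

Keeping only the index $0$ gives the definition of a $\sC$-C*-algebra. Thus $A_0$ is a $\sC$-C*-algebra, and likewise $A_1$ is a $\sD$-C*-algebra. For a Hilbert $A_i$-module $X$ and $\pi\in\sM_{ij}$, put $X\pi:=X\otimes_{A_i}\alpha_\pi$. We write $T\otimes f$ for $T\otimes\alpha_f$, and identify $(X\pi)\sigma=X(\pi\sigma)$ by $\fu$. In particular $A_i\pi=\alpha_\pi$.

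Part (1) of the next lemma is well known \cite{KPW}.

\begin{lem}\label{lem:detect}
Let $T\in\cL(X,Y)$ be an operator between Hilbert $A_i$-modules.
\begin{enumerate}
\item If $T$ is compact, then so is $T\otimes1_\pi$ for every $\pi\in\sM_{ij}$.
\item If $T\otimes1_w$ is compact (resp.\ zero), then so is $T$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:conj}, an element $a\in A_i$ acts on $\alpha_\pi$ as $(1\otimes R_\pi^*)T_\zeta$, where $\zeta=\alpha_{\bar R_\pi}(a)\in\alpha_\pi\otimes\alpha_{\bar\pi}$. For an elementary tensor, $(1\otimes R_\pi^*)T_{\xi\otimes\eta}=t_\xi\alpha_{R_\pi}^*T_\eta$ is compact. So $A_i$ acts on $\alpha_\pi$ by compact operators, which gives (1). Part (2) follows from (1) and the identity
\begin{equation}\label{eq:recover}
T=(1_Y\otimes r^*)\bigl((T\otimes1_w)\otimes1_{\bar w}\bigr)(1_X\otimes r).\qedhere
\end{equation}
\end{proof}

\subsection{$\sM$-Hilbert bimodules}

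Let $A$ and $B$ be $\sM$-C*-algebras.

\begin{df}
An \emph{$\sM$-bimodule} $E$ from $A$ to $B$ consists of $\mathbb Z_2$-graded essential Hilbert $A_i$-$B_i$ bimodules $E_i$ and even, inner product preserving bimodule maps
\[
v_\pi\colon\alpha_\pi\otimes_{A_j}E_j\to E_i\pi\qquad(\pi\in\sM_{ij})
\]
that are natural in $\pi$ and satisfy $v_{\pi\sigma}=(v_\pi\otimes1)(1\otimes v_\sigma)$. An \emph{isomorphism} is a pair of even bimodule unitaries intertwining the maps $v_\pi$. Keeping only the index $0$ defines a \emph{$\sC$-bimodule}.
\end{df}

The following is a standard consequence of rigidity (cf.\ \cite[Section 2.3]{AKK}).

\begin{lem}
For an $\sM$- or $\sC$-bimodule, $v_\one=1$ and every $v_\pi$ is unitary.
\end{lem}

\begin{proof}
The map $v_\one$ is an injective idempotent, so it is the identity. By naturality, $1_{E_i}\otimes\bar R_\pi=(v_\pi\otimes1_{\bar\pi})y$ with $y:=(1\otimes v_{\bar\pi})(\alpha_{\bar R_\pi}\otimes1)$. Now \eqref{eq:conj} gives $1_{E_i\pi}=v_\pi(1\otimes R_\pi^*)(y\otimes1_\pi)$, so $v_\pi$ is surjective.
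\end{proof}

We associate to $E$ the $*$-functor $\cE(X):=X\otimes_{A_i}E_i$, $\cE(T):=T\otimes1$, and we \emph{identify $\cE(X\pi)$ with $\cE(X)\pi$ by $1\otimes v_\pi$}. The axioms say that these identifications are compatible with products in $\sM$, and that
\begin{equation}\label{eq:functor}
\cE(T\otimes f)=\cE(T)\otimes f
\end{equation}
for every adjointable $T$ and every morphism $f$ of $\sM$. Note that $\cE(\alpha_\pi)=E_i\pi$, that $\cE(t_\xi)=T_\xi$, and that $\cE(a)=\phi(a)$ for $a\in A_i=\cK(A_i)$. For $\xi\in\alpha_\pi$, the symbol $T_\xi$ thus also stands for $v_\pi T_\xi\colon E_j\to E_i\pi$.

The tensor product $E'\otimes_DE''$ of $\sM$-bimodules is formed componentwise, with $v_\pi=(1\otimes v''_\pi)(v'_\pi\otimes1)$. Its functor is $\cE''\cE'$.

\subsection{Cycles}\label{subsec:cycles}

We phrase equivariance in terms of connections (Definition \ref{df:connection}).

\begin{df}\label{df:cycle}
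An \emph{$\sM$-cycle} $(E,F)$ is an $\sM$-bimodule with odd self-adjoint operators $F_i\in\cL(E_i)$ such that
\begin{enumerate}
\item $(F_i^2-1)\phi(a)\equiv0$ for all $a\in A_i$, and
\item for every $\pi\in\sM_{ij}$, the operator $F_i\otimes1_\pi$ is an $F_j$-connection on $\cE(\alpha_\pi)$, that is, $(F_i\otimes1_\pi)T_\xi\equiv T_\xi F_j$ for all $\xi\in\alpha_\pi$.
\end{enumerate}
A cycle from $A$ to $B[0,1]$ is a \emph{homotopy} between its evaluations at the endpoints. We write $\KK^\sM(A,B)$ for the set of $\sM$-cycles modulo the equivalence relation generated by isomorphisms and homotopies. Keeping only the index $0$ defines a \emph{$\sC$-cycle}.
\end{df}

For $\pi=\one_i$, condition (2) says that $[F_i,\phi(a)]\equiv0$.

\begin{rem}\label{rem:perturbation}
Let $K=(K_0,K_1)$ be odd and self-adjoint with $K\phi(a)\equiv0$ for all $a$. Then $(K\otimes1_\pi)T_{a\xi}=(K\phi(a)\otimes1_\pi)T_\xi$ and $T_{\xi a}K=T_\xi\phi(a)K$ are compact. So $(E,F+K)$ is again a cycle, homotopic to $(E,F)$ by the linear path. We call it a \emph{perturbation} of $(E,F)$.
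\end{rem}

The group $\KK^\sC(A_0,B_0)$ of \cite[Section 3]{AKK} consists of the homotopy classes of \emph{$\sC$-Kasparov bimodules}. They are defined like $\sC$-cycles, except that $E$ need not be essential and $F=F^*$ is weakened to $\phi(a)(F-F^*)\equiv0$. A \emph{Kasparov product} of $(E',F')$ and $(E'',F'')$ is a $\sC$-Kasparov bimodule $(E'\otimes E'',F)$ with $F=F^*$ such that
\begin{itemize}
\item[(P1)] $F$ is an $F''$-connection, and
\item[(P2)] $\phi(a)P\phi(a)^*\geq0$ modulo compact operators for all $a$, where $P:=(F'\otimes1)F+F(F'\otimes1)$.
\end{itemize}
The category $\Kas^\sC$ has the $\sC$-C*-algebras as objects and the groups $\KK^\sC$ as morphism sets. The composite of $[E',F']$ and $[E'',F'']$ is the class of a Kasparov product, and the identity of $A_0$ is $[A_0,0]$.

\begin{lem}\label{lem:normalize}
The set $\KK^\sC(A_0,B_0)$ is the quotient of the class of $\sC$-cycles by the equivalence relation generated by isomorphisms and by homotopies that are themselves $\sC$-cycles.
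\end{lem}

\begin{proof}
A Kasparov product of the identity $(A_0,0)$ with $(E,F)$ is a $\sC$-cycle $(A_0\otimes_{A_0}E,G)$ in the class $[E,F]$. So every class contains a cycle. Now apply this construction to a $\sC$-Kasparov bimodule $(E,F)$ over $B_0[0,1]$ whose endpoints $(E^t,F^t)$, $t=0,1$, are cycles. We get a cycle with endpoints $(E^t,G^t)$, and (P1) gives $G^t\phi(a)\equiv\phi(a)F^t\equiv F^t\phi(a)$. Thus $(E^t,G^t)$ is a perturbation of $(E^t,F^t)$.
\end{proof}

\section{Weak Morita invariance by restriction to corners}\label{sec:Morita}

We come to the main result.

\begin{thm}[{\cite[Theorem 5.1]{AKK}}]\label{thm:main}
If two rigid C*-tensor categories $\sC$ and $\sD$ are weakly Morita equivalent, then $\Kas^\sC$ and $\Kas^\sD$ are equivalent as additive categories.
\end{thm}

We deduce it from three assertions, whose proofs occupy the subsections below.

\begin{thm}\label{thm:corner}
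Let $i\in\{0,1\}$, and let $A$, $B$, $D$ be $\sM$-C*-algebras.
\begin{enumerate}
\item Every $\sM_{ii}$-C*-algebra is the $i$-th component of an $\sM$-C*-algebra.
\item The map $\Res_i\colon\KK^\sM(A,B)\to\KK^{\sM_{ii}}(A_i,B_i)$, $[E,F]\mapsto[E_i,F_i]$, is bijective.
\item For $\sM$-cycles $(E',F')$ from $A$ to $D$ and $(E'',F'')$ from $D$ to $B$, there is an $\sM$-cycle $(E'\otimes_DE'',F)$ both of whose components are Kasparov products of the corresponding components of $(E',F')$ and $(E'',F'')$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\sM$-C*-algebras $A$ and $B$, part (2) gives a bijection
\[
J_{A,B}:=\Res_1\circ\Res_0^{-1}\colon\KK^\sC(A_0,B_0)\to\KK^\sD(A_1,B_1).
\]
These maps are additive, since restriction preserves direct sums. They preserve identities, as the $\sM$-cycle $(A,0)$ shows, and they preserve composition by (3). Choosing by (1) an extension of each $\sC$-C*-algebra, we obtain a fully faithful additive functor $J\colon\Kas^\sC\to\Kas^\sD$, $A_0\mapsto A_1$.

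By (1) again, any $\sD$-C*-algebra is the component $B_1$ of some $B$. Let $B'$ be the chosen extension of $B_0$. Then $J_{B',B}(\mathrm{id}_{B_0})$ is an isomorphism from $J(B_0)=B_1'$ to $B_1$, with inverse $J_{B,B'}(\mathrm{id}_{B_0})$. So $J$ is essentially surjective.
\end{proof}

The assumptions on $\sM$ are symmetric in the two indices, so it suffices to prove (1) and (2) for $i=0$.

\subsection{Extension of actions}\label{subsec:ext.action}

\begin{proof}[Proof of Theorem \ref{thm:corner} (1)]
Let $(A_0,\alpha)$ be a $\sC$-C*-algebra. For $m,n\in\sM_{0j}$, a \emph{transformation} $x\colon m\to n$ is a family of operators $x_k\in\cL(\alpha_{mk},\alpha_{nk})$, natural in $k\in\sM_{j0}$, such that $x_{k\sigma}=x_k\otimes1_\sigma$ for $\sigma\in\sC$. Sums, composites and adjoints are taken componentwise. A morphism $f\colon m\to n$ is regarded as the transformation $(\alpha_{f\otimes1_k})_k$. For $\pi\in\sM_{jl}$, we define $x\otimes1_\pi\colon m\pi\to n\pi$ by $(x\otimes1_\pi)_k:=x_{\pi k}$. Naturality in $k$ gives
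\begin{gather}
(x\otimes1_{\pi'})(1_m\otimes g)=(1_n\otimes g)(x\otimes1_\pi)\qquad(g\colon\pi\to\pi'),\label{eq:interchange}\\
x_k=\alpha_{1_n\otimes r\otimes1_k}^*\,(x_w\otimes1_{\bar wk})\,\alpha_{1_m\otimes r\otimes1_k}.\label{eq:component}
\end{gather}
By \eqref{eq:component}, the norm $\|x\|:=\sup_k\|x_k\|$ equals $\|x_w\|$. Hence the transformations with compact components form a separable Banach space $\cN(m,n)$. These spaces are stable under adjoints, under $\otimes1_\pi$, and under composition with arbitrary transformations. For $m,n\in\sC$, Lemma \ref{lem:detect} (1) shows that $T\mapsto(T\otimes1_k)_k$ identifies $\cK(\alpha_m,\alpha_n)$ with $\cN(m,n)$; the proof of that part uses only the $\sC$-action here.

For $\pi\in\sM_{ij}$ and $\sigma\in\sM_{jl}$, define
\begin{gather*}
\tilde A_i:=\cN(\bar w_i,\bar w_i),\qquad
\tilde\alpha_\pi:=\cN(\bar w_j,\bar w_i\pi),\qquad
a\cdot\xi\cdot b:=(a\otimes1_\pi)\xi b,\qquad
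\langle\xi,\xi'\rangle:=\xi^*\xi',\\
\tilde\alpha_f(\xi):=(1_{\bar w}\otimes f)\xi,\qquad
\tilde\fu_{\pi,\sigma}(\xi\otimes\eta):=(\xi\otimes1_\sigma)\eta.
\end{gather*}
Then $\tilde A_i$ is a separable C*-algebra and $\tilde\alpha_\pi$ is a Hilbert $\tilde A_i$-$\tilde A_j$ bimodule. The maps $\tilde\fu$ are bimodule maps which preserve inner products and are associative, because $\otimes1_\sigma$ is a $*$-functor and $(x\otimes1_\pi)\otimes1_\sigma=x\otimes1_{\pi\sigma}$. By \eqref{eq:interchange}, each $\tilde\alpha_f$ is a bimodule map and $\tilde\fu$ is natural. Over $\sC$ we recover the given action, through $\tilde\alpha_\pi=\cK(A_0,\alpha_\pi)=\alpha_\pi$.

It remains to show that the closed range of $\tilde\fu_{\pi,\sigma}$ contains every $\zeta\in\tilde\alpha_{\pi\sigma}$. The case $\pi=\one$ will also show that $\tilde\alpha_\sigma$ is essential. Put $\rho:=\bar w_i\pi w_j\in\sC$, and consider the isometry $s:=1\otimes r_j\colon\bar w_i\pi\to\rho\bar w_j$. For $h\in\cK(\alpha_\rho)$, let
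\[
\zeta_h:=\bigl((s^*(h\otimes1_{\bar w_j})s)\otimes1_\sigma\bigr)\zeta.
\]
Each $\xi\in\alpha_\rho$ gives an element $\xi^\circ:=s^*(t_\xi\otimes1_{\bar w_j})$ of $\tilde\alpha_\pi$. If $h=t_\xi t_\eta^*$, then
\[
\zeta_h=\tilde\fu_{\pi,\sigma}\bigl(\xi^\circ\otimes(\eta^\circ\otimes1_\sigma)^*\zeta\bigr).
\]
So the range contains $\zeta_h$ for every $h\in\cK(\alpha_\rho)$. Let $h$ run through an approximate unit. Then $h\otimes1_{\bar w_j\sigma w_l}\to1$ strongly. Since $\zeta_w$ is compact, $\|\zeta_h-\zeta\|=\|(\zeta_h)_w-\zeta_w\|\to0$.
\end{proof}

\subsection{Extension of bimodules}

From now on $A$ and $B$ are arbitrary $\sM$-C*-algebras. Let $E_0$ be a $\sC$-bimodule from $A_0$ to $B_0$, with functor $\cE_0$. Frobenius reciprocity extends $\cE_0$ to operators between modules of the form $Xm$.

\begin{lem}\label{lem:hat}
Fix Hilbert $A_0$-modules $X,Y$ and objects $m,n\in\sM_{0j}$. For every $a\in\cL(Xm,Yn)$ there is a unique $\hat a\in\cL(\cE_0(X)m,\cE_0(Y)n)$ such that
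\begin{equation}\label{eq:hat}
\hat a\otimes1_k=\cE_0(a\otimes1_k)\qquad\text{for all }k\in\sM_{j0}.
\end{equation}
It is even. The assignment $a\mapsto\hat a$ is linear, preserves identities, composites and adjoints, and satisfies $(a\otimes f)^\wedge=\hat a\otimes f$ for morphisms $f$ of $\sM$.
\end{lem}

\begin{proof}
The operator $a^\flat:=(a\otimes1_{\bar m})(1_X\otimes\bar R_m)\colon X\to Y(n\bar m)$ acts between Hilbert $A_0$-modules, and $a=(1\otimes R_m^*)(a^\flat\otimes1_m)$ by \eqref{eq:conj}. Define the even operator
\[
\hat a:=(1\otimes R_m^*)(\cE_0(a^\flat)\otimes1_m).
\]
The object $mk$ and the morphism $1_n\otimes R_m^*\otimes1_k$ belong to $\sC$, so \eqref{eq:functor} for $\cE_0$ gives \eqref{eq:hat}. Uniqueness follows from Lemma \ref{lem:detect} (2). Each remaining identity holds after tensoring with $1_w$, by \eqref{eq:hat} and \eqref{eq:functor}, and hence holds by the same lemma.
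\end{proof}

\begin{prop}\label{prop:bimodule}
There is an $\sM$-bimodule $E$ with $0$-component $E_0$. It is unique up to an isomorphism which is the identity on $E_0$.
\end{prop}

\begin{proof}
Put $H_i:=\cE_0(\alpha_{w_i})\bar w_i$. For $\pi\in\sM_{ij}$, consider the isometry $s_\pi:=\alpha_{r\otimes1_\pi}\colon\alpha_\pi\to\alpha_{w_i}(\bar w_i\pi)$. For $\sigma\in\sM_{i'j}$ and $a\in\cL(\alpha_\pi,\alpha_\sigma)$, let
\[
\Theta(a):=(s_\sigma as_\pi^*)^\wedge\in\cL(H_i\pi,H_{i'}\sigma).
\]
By Lemma \ref{lem:hat}, $\Theta$ is linear, preserves composites and adjoints, and satisfies $\Theta(a\otimes f)=\Theta(a)\otimes f$. In particular $p_i:=\Theta(1_{A_i})$ is an even projection, and $\Theta(1_{\alpha_\pi})=p_i\otimes1_\pi$. Define
\[
E_i:=p_iH_i,\qquad\phi(a):=\Theta(a)|_{E_i},\qquad v_\pi(\xi\otimes z):=\Theta(t_\xi)z\in E_i\pi.
\]
The maps $v_\pi$ preserve inner products, are left linear, are natural, and are multiplicative. This is seen by applying $\Theta$ to the respective identities
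\[
t_\xi^*t_{\xi'}=\langle\xi,\xi'\rangle,\qquad
t_{a\xi}=(a\otimes1_\pi)t_\xi,\qquad
t_{\alpha_f\xi}=(1\otimes f)t_\xi,\qquad
t_{\xi\otimes\eta}=(t_\xi\otimes1_\sigma)t_\eta.
\]
If $(e_\lambda)$ is an approximate unit of $A_i$, then $\Theta(e_\lambda)\otimes1_w\to p_i\otimes1_w$ strongly by \eqref{eq:hat}. By \eqref{eq:recover}, $\Theta(e_\lambda)\to p_i$ strongly, so $E_i$ is essential. Finally, $w_0=\one_0$ and $r_0=1$ imply $\Theta(a)=\cE_0(a)$ when $\pi,\sigma\in\sC$. So the $0$-component of $E$ is the given $\sC$-bimodule.

Let $E'$ be any extension of $E_0$, with functor $\cE'$. Then $\cE'(Xm)=\cE_0(X)m$, and $\cE'(a)$ satisfies \eqref{eq:hat}, so $\cE'(a)=\hat a$. The isometries $U_i:=\cE'(s_{\one_i})\colon E_i'\to H_i$ therefore satisfy
\[
\Theta(a)=(U_{i'}\otimes1_\sigma)\,\cE'(a)\,(U_i\otimes1_\pi)^*\qquad(a\in\cL(\alpha_\pi,\alpha_\sigma)).
\]
Taking $a=1_{A_i}$, $a\in A_i$ and $a=t_\xi$ shows that $U$ is an isomorphism of $E'$ onto $E$. Moreover $U_0=1$.
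\end{proof}

\subsection{Extension of Fredholm operators}

\begin{prop}\label{prop:operator}
Let $E$ be an $\sM$-bimodule and let $(E_0,F_0)$ be a $\sC$-cycle. Then there is $F_1\in\cL(E_1)$ such that $(E,F)$ is an $\sM$-cycle. It is unique up to perturbation.
\end{prop}

\begin{proof}
By Lemma \ref{lem:conn} (3), choose an $F_0$-connection $G_i$ on $E_iw_i=\cE(\alpha_{w_i})$, with $G_0=F_0$. In view of \eqref{eq:recover}, put
\[
F_i:=(1\otimes r^*)(G_i\otimes1_{\bar w})(1\otimes r).
\]
This operator is odd and self-adjoint, and for $i=0$ it is the given one.

We claim that $F_i\otimes1_k$ is an $F_0$-connection on $\cE(\alpha_k)$ for every $k\in\sM_{i0}$. Put $\sigma:=\bar w_ik\in\sC$. By Lemma \ref{lem:detect} (1), $G_i\otimes1_\sigma$ is an $(F_0\otimes1_\sigma)$-connection on $\alpha_w\otimes E_0\sigma$. In turn, $F_0\otimes1_\sigma$ is an $F_0$-connection, because $(E_0,F_0)$ is a $\sC$-cycle. So $G_i\otimes1_\sigma$ is an $F_0$-connection on $\cE(\alpha_{w\sigma})$ by Lemma \ref{lem:conn} (2). Its compression by the isometry $\cE(\alpha_{r\otimes1_k})$ is $F_i\otimes1_k$, and the claim follows from Lemma \ref{lem:conn} (1).

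By Lemma \ref{lem:detect} (2), the conditions of Definition \ref{df:cycle} may be tested after tensoring with $1_w$. Let $a\in A_i$, $\pi\in\sM_{ij}$ and $\xi\in\alpha_\pi$. The operators $b:=a\otimes1_w$ and $c:=t_\xi\otimes1_w$ are compact, so the claim and Lemma \ref{lem:conn} (4), (5) give
\begin{align*}
\bigl((F_i\otimes1_\pi)T_\xi-T_\xi F_j\bigr)\otimes1_w&=(F_i\otimes1_{\pi w})\cE(c)-\cE(c)(F_j\otimes1_w)\equiv0,\\
\bigl((F_i^2-1)\phi(a)\bigr)\otimes1_w&=\bigl((F_i\otimes1_w)^2-1\bigr)\cE(b)\equiv0.
\end{align*}
Thus $(E,F)$ is a cycle. If $F_1'$ is another solution, then $F_1\otimes1_w$ and $F_1'\otimes1_w$ are both $F_0$-connections. For $a\in A_1$, Lemma \ref{lem:conn} (4) gives
\[
(F_1'\otimes1_w)\cE(b)\equiv\cE(b)(F_1\otimes1_w)\equiv(F_1\otimes1_w)\cE(b).
\]
Hence $(F_1'-F_1)\phi(a)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner} (2)]
By Propositions \ref{prop:bimodule} and \ref{prop:operator}, every $\sC$-cycle from $A_0$ to $B_0$ extends to an $\sM$-cycle, uniquely up to isomorphism and perturbation. So extension gives a map from isomorphism classes of $\sC$-cycles to $\KK^\sM(A,B)$. The same propositions apply to $A$ and $B[0,1]$, and the endpoints of an extended homotopy extend the endpoints of the original one. By Lemma \ref{lem:normalize}, our map therefore factors through $\KK^\sC(A_0,B_0)$. It is inverse to $\Res_0$, since every $\sM$-cycle is an extension of its own $0$-component.
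\end{proof}

\subsection{Kasparov product}

\begin{proof}[Proof of Theorem \ref{thm:corner} (3)]
Let $E:=E'\otimes_DE''$. Choose a Kasparov product $(E_0,F_0)$ of the $0$-components, and extend it to an $\sM$-cycle $(E,F)$ by Proposition \ref{prop:operator}. We verify (P1) and (P2) for $F_1$, again after tensoring with $1_w$.

For $i=0,1$, the operator $G_i:=F_i\otimes1_w$ is an $F_0$-connection, and $F_0$ is an $F_0''$-connection. By Lemma \ref{lem:conn} (2), $G_i$ is an $F_0''$-connection on $\cE''(\alpha_w\otimes E_0')=\cE''(E_i'w)$. For homogeneous $\xi\in E_1'$, Lemma \ref{lem:conn} (4) now gives
\[
(F_1T_\xi)\otimes1_w=G_1\,\cE''(t_\xi\otimes1_w)\equiv(-1)^{|\xi|}\cE''(t_\xi\otimes1_w)(F_1''\otimes1_w)=(-1)^{|\xi|}(T_\xi F_1'')\otimes1_w.
\]
This proves (P1).

For (P2), put $P_i:=\cE''(F_i')F_i+F_i\cE''(F_i')$ and $S_i:=\cE''(F_i'\otimes1_w)$, so that $P_i\otimes1_w=S_iG_i+G_iS_i$. We first show that this operator is a $P_0$-connection on $\cE(\alpha_{w_i})$. Let $\eta\in\alpha_{w_i}$. Since $(E',F')$ is a cycle, the odd operator
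\[
c:=(F_i'\otimes1_w)\cE'(t_\eta)-\cE'(t_\eta)F_0'
\]
is compact. We have $S_iT_\eta-T_\eta S_0=\cE''(c)$ and $G_iT_\eta\equiv T_\eta F_0$. Therefore
\[
(S_iG_i+G_iS_i)T_\eta-T_\eta(S_0F_0+F_0S_0)\equiv\cE''(c)F_0+G_i\cE''(c)\equiv0,
\]
where the last step is Lemma \ref{lem:conn} (4) for the $F_0''$-connections $F_0$ and $G_i$.

The case $i=0$ says that $P_0$ commutes with $\phi(A_0)$ modulo compact operators. Let $h(t):=\max(-t,0)$. For positive $a\in A_0$, the negative part of $\phi(a)P_0\phi(a)$ in $\cL(E_0)/\cK(E_0)$ is then $h(P_0)\phi(a^2)$. It vanishes by (P2) for $F_0$, so $h(P_0)\phi(A_0)\subset\cK(E_0)$. The case $i=1$ and Lemma \ref{lem:conn} (5) yield, for $a\in A_1$,
\[
\bigl(h(P_1)\phi(a)\bigr)\otimes1_w=h(P_1\otimes1_w)\,\cE(a\otimes1_w)\equiv0.
\]
Hence $h(P_1)\phi(A_1)\subset\cK(E_1)$, and $\phi(a)P_1\phi(a)^*\equiv\phi(a)(P_1+h(P_1))\phi(a)^*\geq0$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

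\subsection{Descent}

Suppose that the extensions defining $J$ are those of Subsection \ref{subsec:ext.action}. The algebra $B_1$ plays the role of a crossed product of $B_0$, and it receives the $*$-homomorphism $B_0\to B_1$, $b\mapsto b\otimes1_{\bar w_1}$.

\begin{cor}\label{cor:descent}
Let $(E_0,F_0)$ be a $\sC$-cycle from $A_0$ to $B_0$. Then the $\sD$-bimodule $E_1$ of Proposition \ref{prop:bimodule} has underlying Hilbert module $E_0\otimes_{B_0}B_1$, and
\[
J[E_0,F_0]=[E_0\otimes_{B_0}B_1,\,F_0\otimes1].
\]
\end{cor}

\begin{proof}
By construction, $\bar w_1\in\sM_{01}$ acts on $A$ by the $A_0$-$A_1$ bimodule $A_1$, and on $B$ by $B_1$. So $v_{\bar w_1}$ identifies $E_1=A_1\otimes_{A_1}E_1$ with $E_0\otimes_{B_0}B_1$. If $(E,F)$ extends $(E_0,F_0)$, then Definition \ref{df:cycle} (2) for $\pi=\bar w_1$ gives $(F_0\otimes1)\phi(a)\equiv\phi(a)F_1\equiv F_1\phi(a)$ for $a\in A_1$. Now Remark \ref{rem:perturbation} applies.
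\end{proof}

\appendix

\section{Toolkit for connections}\label{app:connections}

The material here goes back to \cite{CS}. We need only self-adjoint connections. Let $E$ be a graded essential Hilbert $A$-$B$ bimodule over C*-algebras $A$ and $B$, and write $\cE$ for the functor $-\otimes_AE$. Let $S\in\cL(E)$ be homogeneous and self-adjoint, and let $X,Y$ be graded Hilbert $A$-modules.

\begin{df}\label{df:connection}
A self-adjoint $G\in\cL(\cE(X))$ of the same degree as $S$ is an \emph{$S$-connection} if $GT_\xi\equiv(-1)^{|S||\xi|}T_\xi S$ for all homogeneous $\xi\in X$.
\end{df}

\begin{lem}\label{lem:conn}
In (1), (2), (4) and (5), let $G$ be an $S$-connection on $\cE(X)$.
\begin{enumerate}
\item For an even isometry $s\in\cL(Y,X)$, the operator $\cE(s)^*G\cE(s)$ is an $S$-connection.
\item If $X$ is a Hilbert $D$-$A$ bimodule and $Z$ is a Hilbert $D$-module, then any $G$-connection on $Z\otimes_D\cE(X)$ is an $S$-connection on $\cE(Z\otimes_DX)$.
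\item If $[S,\phi(A)]\subset\cK(E)$ and $X$ is trivially graded, then there is an $S$-connection on $\cE(X)$.
\item If $G'$ is an $S$-connection on $\cE(Y)$ and $c\in\cK(X,Y)$ is homogeneous, then $G'\cE(c)\equiv(-1)^{|S||c|}\cE(c)G$.
\item Let $X$ be trivially graded, and let $h\colon\mathbb R\to\mathbb R$ be continuous with $h(S)\phi(A)\subset\cK(E)$. Then $h(G)\cE(c)\equiv0$ for all $c\in\cK(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from $\cE(s)T_\eta=T_{s\eta}$ and $T_{\zeta\otimes\xi}=T_\zeta T_\xi$.

For (3), testing on the vectors $\delta_n\otimes a$ shows that $1\otimes S$ is an $S$-connection on $\cE(\ell^2\otimes A)=\ell^2\otimes E$. By Kasparov's stabilization theorem \cite[Theorem 6.2]{Lan}, there is an adjointable isometry $X\to\ell^2\otimes A$, so (1) applies.

For (4), it suffices to take $c=t_\eta t_\xi^*$ with $\xi,\eta$ homogeneous. Then $\cE(c)=T_\eta T_\xi^*$, and
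\[
G'T_\eta T_\xi^*\equiv(-1)^{|S||\eta|}T_\eta ST_\xi^*\equiv(-1)^{|S|(|\eta|+|\xi|)}T_\eta T_\xi^*G.
\]

For (5), polynomial approximation gives $h(G)T_{\xi a}\equiv T_{\xi a}h(S)=T_\xi\phi(a)h(S)\equiv0$. The vectors $\xi a$ are dense in $X$, so $h(G)T_\xi T_\eta^*\equiv0$ for all $\xi,\eta\in X$.
\end{proof}

\end{document}
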